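\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand*\E{\mathbb{E}}
\newcommand*\norm[1]{\left\lVert #1 \right\rVert}
\DeclareMathOperator{\err}{err}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{High Dimensional Random Walks and Majority Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaufman and Mass proved that if the links of a simplicial complex are good enough skeleton expanders, then the random walk on its $i$-faces mixes rapidly for every $i$.

We give a short proof of this theorem. Given a $2$-coloring of the $i$-faces, we color each $(i-1)$-face by {\em majority vote} and apply induction. The passage from the links to the whole complex then takes two union bounds and one use of the hypothesis. It involves no linear algebra and no auxiliary parameters. The proof improves the original bounds on the colorful expansion and on the mixing rate, and it applies to $\alpha$-skeleton expanders for all $\alpha<1/2$, which is the largest possible range.
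\end{abstract}

\section{Introduction}
A high order random walk on a simplicial complex moves from one $i$-face to another through a common $(i+1)$-face. Kaufman and Mass~\cite{KM17} introduced these walks and showed that they all mix rapidly once the underlying graph of every link expands well. Local-to-global theorems of this kind have since become a standard tool in sampling and in property testing.

\paragraph{On the known proofs.} The hypothesis of~\cite{KM17} is combinatorial: a set of vertices in a link spans few edges. The original proof is combinatorial as well, but it has to balance estimates in all dimensions at once. Later proofs are shorter, but they work with eigenvalues or variances, so the hypothesis must first be translated into those terms.

\paragraph{Question.}{\em Can the edge expansion of the walk on dimension $i$ be read off directly from that of the links and that of the walk on dimension $i-1$?}
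\bigskip

We show that it can, and that this gives the theorem of~\cite{KM17} at full strength.

\subsection{Graphs and random walks}
A reversible random walk on a finite set $V$, $|V|\ge2$, is specified by one stationary step: a random pair $(x,x')\in V\times V$ with the same distribution as $(x',x)$. Its stationary distribution $\pi$ is the distribution of $x$, which we assume has full support. For $S\subseteq V$ let
$$m(S)=\min\{\pi(S),1-\pi(S)\},\qquad \partial(S)=\Pr[x\in S\wedge x'\notin S].$$
By symmetry, the probability that exactly one of $x,x'$ lies in $S$ is $2\partial(S)$. The walk has {\em conductance at least $\phi$} if $\partial(S)\ge\phi\, m(S)$ for all $S$.

Let $\pi_t$ be the distribution of the walk after $t$ steps. Following~\cite{KM17}, we call the walk {\em $\mu$-rapidly mixing} if for all $\pi_0$ and all $t$
$$\norm{\pi_t-\pi}_2\le\sqrt{\pi_{\max}/\pi_{\min}}\;\mu^t .$$
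(On a graph, $\pi_{\max}/\pi_{\min}$ is the ratio of the largest degree to the smallest.) The transition operator $Mf(u)=\E[f(x')\mid x=u]$ is self-adjoint on $L^2(\pi)$. Its eigenvalues on the functions of mean zero are called {\em non-trivial}. The {\em lazy} version of the walk has operator $(I+M)/2$.

We need just two classical facts about graphs (see~\cite{SJ89}). Both are proved in the appendix.
\begin{lem}\label{graph-lemma}
For any reversible random walk:
\begin{enumerate}
\item[(a)] (Cheeger's inequality.) If the conductance is at least $\phi\ge0$, then all non-trivial eigenvalues are at most $1-\phi^2/2$.
\item[(b)] If all non-trivial eigenvalues lie in $[-\mu,\mu]$, then the walk is $\mu$-rapidly mixing.
\end{enumerate}
\end{lem}

\subsection{Simplicial complexes and high order random walks}
The definitions here are those of~\cite{KM17}, without any regularity assumption. Throughout, $X$ is a finite pure $d$-dimensional simplicial complex, that is, a family of sets of size $d+1$ together with all their subsets. We write $X(i)$ for its {\em $i$-faces}, the sets of size $i+1$, so $X(-1)=\{\emptyset\}$. Let $\deg(\sigma)$ count the $d$-faces that contain $\sigma$. The {\em norm} $\norm{W}$ of $W\subseteq X(i)$ is the probability of $W$ when an $i$-face is drawn in proportion to its degree. The {\em link} of a face $\rho$ is the complex $X_\rho=\{\sigma\setminus\rho\mid\rho\subseteq\sigma\in X\}$, and its norm is written $\norm{\,\cdot\,}_\rho$.

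For $0\le i<d$, the {\em walk on dimension $i$} moves from $\sigma\in X(i)$ as follows. It draws an $(i+1)$-face $\tau\supset\sigma$ in proportion to $\deg(\tau)$, and goes to a uniformly random $i$-face of $\tau$ other than $\sigma$. For $i=0$, the walk analyzed in~\cite{KM17} is the lazy version. We treat both versions in every dimension.

\begin{dfn}[Skeleton expansion]
For $\alpha\ge0$, we call $X$ an {\em $\alpha$-skeleton expander} if
$$\norm{E(S)}_\rho\le\norm{S}_\rho\big(\norm{S}_\rho+\alpha\big)$$
for all faces $\rho$ with $-1\le\dim\rho\le d-2$ and all $S\subseteq X_\rho(0)$. Here $E(S)$ is the set of edges of $X_\rho$ contained in $S$.
\end{dfn}

\begin{dfn}[Colorful expansion]
For $W\subseteq X(i)$, let $\psi(W)$ be the set of $(i+1)$-faces that contain both an $i$-face in $W$ and an $i$-face outside $W$. We call $X$ an {\em $\epsilon$-colorful expander} if $\norm{\psi(W)}\ge\epsilon\norm{W}$ whenever $0\le i<d$ and $\norm{W}\le1/2$.
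\end{dfn}

\subsection{Our contribution}
We give a new proof of the following two theorems. The first is the main result of~\cite{KM17}, where both are proved for $\alpha$ exponentially small in $d$.

\begin{thm}[Rapid mixing, informal; see Theorem~\ref{mixing-thm} and Corollary~\ref{km-cor}]
In an $\alpha$-skeleton expander with $\alpha<1/2$, every high order random walk mixes rapidly.
\end{thm}

\begin{thm}[Colorful expansion, informal; see Theorem~\ref{expansion-thm}]
An $\alpha$-skeleton expander with $\alpha<1/2$ is a colorful expander.
\end{thm}

\paragraph{Informal overview of the proof.} Suppose that the $i$-faces are colored red and blue, and that a step of the walk rarely changes the color. We have to show that one color is rare. Give each $(i-1)$-face the majority color of the $i$-faces above it. Since the links expand, the votes are nearly unanimous on average. Hence two neighboring $(i-1)$-faces usually agree with the $i$-face that joins them, and so with each other. By induction one color is rare in dimension $i-1$. As the votes are nearly unanimous, that color is rare in dimension $i$ too.

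\subsection{Related work}
The proof of Kaufman and Mass~\cite{KM17} marks ``fat'' faces from the top dimension downwards, in the spirit of~\cite{KKL14,EK16}. It uses a different threshold in each dimension, selects a good dimension, and controls the error terms from all dimensions above it. This takes three propositions and five lemmas. We borrow from it the idea of marking faces downwards, and the description of the norm by a random chain of faces (credited there to Roei Tell). The difference is that we use the threshold $1/2$ and count errors of both colors. The boundary of the marked set is then at most the error, and this lets a plain induction replace the rest of the argument. Majority decoding followed by a union bound is itself a familiar device in property testing~\cite{BLR93}. We are not aware of an earlier proof of the theorem along these lines.

Spectral local-to-global theorems were proved by Dinur and Kaufman~\cite{DK17}, Kaufman and Oppenheim~\cite{KO20}, and Alev and Lau~\cite{AL20}. The simplest earlier route we know to the theorem of~\cite{KM17}, which also reaches all $\alpha<1/2$, is to apply Cheeger's inequality in each link and then use~\cite{AL20} or one of its variance versions~\cite{GM20,CLV21,Hay26}. The closest to our proof is that of Guo and Mousa~\cite{GM20}, which is also an induction on the dimension. It moves the spectral gap of each link from its vertices to its edges, using that the up-down and down-up operators have the same non-zero spectrum. It then restates this gap as a contraction of variance, combines variance decompositions over three consecutive dimensions, and moves the resulting gap back to the up-down walk. Both routes use Lemma~\ref{graph-lemma}. In ours, all the steps just listed are replaced by two union bounds. When the links are known to be very good {\em spectral} expanders, the spectral theorems give a gap of order $1/d$, which our argument does not recover.

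Chen and Liu~\cite{CL26} recently gave a short proof of a spectral gap for the down-up walk by a Bochner-type operator inequality. For general complexes it requires second eigenvalue below $1/d$ in the links of codimension $2$, which is more than Cheeger's inequality yields from skeleton expansion.

For the smallest eigenvalue, \cite{KM17} estimates a bipartiteness ratio and applies Trevisan's inequality. We use instead the well-known argument of expanding a square, which is the reason that up-down operators are positive semidefinite (see also the appendix of~\cite{CL26}).

\subsection{Organization}
Section~\ref{expansion-section} contains the majority argument. Section~\ref{mixing-section} deduces rapid mixing and recovers the constants of~\cite{KM17}.

\section{Colorful expansion by majority}\label{expansion-section}
For $W\subseteq X(i)$ we write $m(W)=\min\{\norm{W},1-\norm{W}\}$, and $\partial(W)$ refers to the non-lazy walk on dimension $i$.

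\begin{thm}[Skeleton expansion implies colorful expansion]\label{expansion-thm}
Let $X$ be a $d$-dimensional $\alpha$-skeleton expander with $\alpha<1/2$, and put $h=1/2-\alpha$. Then for all $0\le i<d$ and all $W\subseteq X(i)$
$$\norm{\psi(W)}\ge2\partial(W)\ge h^{i+1}m(W).$$
In particular, $X$ is an $h^d$-colorful expander.
\end{thm}

\subsection{Definitions}
Let $v_0,\dots,v_d$ be the vertices of a uniformly random $d$-face, listed in uniformly random order. Permuting the indices does not change the distribution of this list. Put
$$P_i=\{v_0,\dots,v_{i-1},v_i\},\qquad P_i'=\{v_0,\dots,v_{i-1},v_{i+1}\},\qquad P_{-1}=\emptyset.$$
Each ordered $j$-face appears as $(v_0,\dots,v_j)$ with probability proportional to its degree. So $\Pr[P_i\in W]=\norm{W}$. Moreover, given $P_i$, the face $P_{i+1}\supset P_i$ is drawn in proportion to its degree, and $P_i'=P_{i+1}\setminus\{v_i\}$ is uniform among its other $i$-faces. Thus $(P_i,P_i')$ is a stationary step of the walk on dimension $i$, and swapping $v_i$ with $v_{i+1}$ shows that this walk is reversible.

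\begin{dfn}[Majority coloring]
Let $0\le i<d$ and $W\subseteq X(i)$. The {\em majority} of $W$ is
$$U=\big\{\rho\in X(i-1)\;\big|\;\Pr[P_i\in W\mid P_{i-1}=\rho]>1/2\big\}.$$
Color the faces in $W$ and in $U$ red, and all other faces of dimensions $i$ and $i-1$ blue. The {\em error} of $W$ is
$$\err(W)=\Pr[P_{i-1}\text{ and }P_i\text{ have different colors}].$$
\end{dfn}

\subsection{Main propositions}
Let $W$ and $U$ be as above. The first proposition holds in every complex, and the second is the one use of the hypothesis.

\begin{pro}[The error controls the majority]\label{majority-pro}
We have $m(W)\le m(U)+\err(W)$. If $i\ge1$, then also $\partial(U)\le\err(W)$.
\end{pro}

\begin{pro}[The boundary controls the error]\label{error-pro}
Under the assumptions of Theorem~\ref{expansion-thm}, $\err(W)\le\partial(W)/h$.
\end{pro}

\subsection{Proof of Theorem~\ref{expansion-thm}}
We show by induction on $i$ that
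$$m(W)\le C_i\,\partial(W),\qquad\text{where } C_i=h^{-1}+h^{-2}+\dots+h^{-(i+1)}\text{ and }C_{-1}=0.$$
First, $m(U)\le C_{i-1}\err(W)$. Indeed, if $i=0$ then $U\subseteq\{\emptyset\}$ and $m(U)=0$. If $i\ge1$, the induction hypothesis and Proposition~\ref{majority-pro} give $m(U)\le C_{i-1}\partial(U)\le C_{i-1}\err(W)$. Hence, by the two propositions,
$$m(W)\le(C_{i-1}+1)\err(W)\le\frac{C_{i-1}+1}{h}\,\partial(W)=C_i\,\partial(W).$$
Since $h\le1/2$ we have $C_i\le2h^{-(i+1)}$, so $2\partial(W)\ge h^{i+1}m(W)$. Finally, $P_{i+1}\in\psi(W)$ whenever $P_i$ and $P_i'$ have different colors, so $\norm{\psi(W)}\ge2\partial(W)$.
\qed

\subsection{Proofs of the main propositions}
\begin{proof}[Proof of Proposition~\ref{majority-pro}]
The events $P_i\in W$ and $P_{i-1}\in U$ coincide outside an event of probability $\err(W)$. So $\norm{W}$ and $\norm{U}$ differ by at most $\err(W)$, and hence so do $m(W)$ and $m(U)$.

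Now let $i\ge1$. If $P_{i-1}$ is red and $P_{i-1}'$ is blue, then one of them disagrees with $P_i$. Therefore
$$\partial(U)\le\Pr[P_{i-1}\text{ red}\wedge P_i\text{ blue}]+\Pr[P_{i-1}'\text{ blue}\wedge P_i\text{ red}]=\err(W),$$
where the equality holds because swapping $v_{i-1}$ with $v_i$ fixes $P_i$ and turns $P_{i-1}'$ into $P_{i-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{error-pro}]
Condition on $P_{i-1}=\rho$. Then $v_i,\dots,v_d$ is a uniformly random maximal face of $X_\rho$ in uniformly random order. Let $S$ be the set of $v\in X_\rho(0)$ such that $\rho\cup\{v\}$ and $\rho$ have different colors, and let $s=\norm{S}_\rho$. Thus $s$ is the conditional probability of an error, and $s\le1/2$ by the majority rule. The faces $P_i$ and $P_i'$ have different colors if and only if exactly one of $v_i,v_{i+1}$ lies in $S$. By skeleton expansion, the conditional probability of this is
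$$2\big(s-\norm{E(S)}_\rho\big)\ge2s(1-s-\alpha)\ge2hs.$$
Averaging over $\rho$ gives $2\partial(W)\ge2h\err(W)$.
\end{proof}

\section{Rapid mixing of the walks}\label{mixing-section}
\begin{thm}[Skeleton expansion implies rapid mixing]\label{mixing-thm}
Let $X$ be a $d$-dimensional $\alpha$-skeleton expander with $d>1$ and $\alpha<1/2$, and put $h=1/2-\alpha$. Then for every $0\le i<d$, the walk on dimension $i$ and its lazy version are both $\mu_i$-rapidly mixing for
$$\mu_i=1-\frac{h^{2(i+1)}}{16}.$$
\end{thm}

To compare this with~\cite{KM17}, put
$$\alpha_k=\frac{\sqrt[2^k]{2}-1}{\sqrt2},\qquad
\epsilon_k=\left(\frac{\sqrt[2^k]{2}-1-\sqrt2\alpha}{2\sqrt2k}\right)^{k}=\left(\frac{\alpha_k-\alpha}{2k}\right)^k.$$

\begin{cor}[The Kaufman--Mass criterion]\label{km-cor}
Let $X$ be a $d$-dimensional $\alpha$-skeleton expander with $d>1$. If $1\le k\le d$ and $\alpha<\alpha_k$, then the walks on all dimensions $0\le i<k$, lazy or not, are $\mu$-rapidly mixing for
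$$\mu=1-\frac{\epsilon_k^2}{2(k+1)^2}.$$
\end{cor}

The case $k=d$ is the main theorem~\cite[Theorem~3.2]{KM17}.\footnote{The hypothesis is printed there as $\alpha<(\sqrt[2^d]{2}-1)\sqrt2=2\alpha_d$, apparently with a missing division sign. The literal statement follows as well: it implies $|\alpha_d-\alpha|\le\alpha_d<1/6<h$, so the bound $|\epsilon_d|\le h^d/2$ used below still holds.} The case $k=i+1$ is the refinement stated without proof as~\cite[Theorem~3.3]{KM17}. Likewise, Theorem~\ref{expansion-thm} contains the colorful expansion criterion~\cite[Theorem~2.1]{KM17}, whose constant is $\epsilon_d\le h^d$.

\begin{proof}[Proof of Theorem~\ref{mixing-thm}]
Let $\lambda$ be a non-trivial eigenvalue of the walk on dimension $i$, with eigenfunction $f$ normalized by $\E f(P_i)^2=1$. Then $\E f(P_i)f(P_i')=\lambda$. By Theorem~\ref{expansion-thm} the conductance is at least $h^{i+1}/2$, so Lemma~\ref{graph-lemma}(a) gives $\lambda\le1-h^{2(i+1)}/8$.

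For a lower bound, let $\sigma_j=P_{i+1}\setminus\{v_j\}$ if $i\ge1$, and $\sigma_j=\{v_j\}$ if $i=0$, for $j=0,1,2$. Any two of these three faces are distributed as $(P_i,P_i')$, so
$$0\le\E\big(f(\sigma_0)+f(\sigma_1)+f(\sigma_2)\big)^2=3+6\lambda,$$
that is, $\lambda\ge-1/2$. Hence both $\lambda$ and $(1+\lambda)/2$ lie in $[-\mu_i,\mu_i]$, and Lemma~\ref{graph-lemma}(b) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{km-cor}]
Since $\alpha<\alpha_k<1/2$, we have $|\epsilon_k|\le h^k/2$. So for $i<k$ we get $1-\mu\le h^{2k}/32\le1-\mu_i$, and Theorem~\ref{mixing-thm} applies.
\end{proof}

\begin{rem}
The range $\alpha<1/2$ cannot be enlarged. A single simplex is a $0$-skeleton expander, because $\binom r2/\binom n2\le(r/n)^2$ for $r\le n$. Let $X$ be the disjoint union of two $d$-simplices, so that the links of non-empty faces are simplices. If $S$ contains fractions $a$ and $b$ of the two vertex sets, then
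$$\norm{E(S)}\le\frac{a^2+b^2}{2}=\norm{S}^2+\frac{(a-b)^2}{4}\le\norm{S}^2+\frac{\norm{S}}{2}.$$
So $X$ is a $\frac12$-skeleton expander, although all its walks are disconnected.
\end{rem}

\begin{rem}
The proofs use only that the underlying graph of every link has conductance at least $h$, for some $0<h\le1/2$. If these graphs have non-trivial eigenvalues at most $\lambda\in[0,1)$, then a set of measure $s$ has boundary at least $(1-\lambda)s(1-s)$. So the conclusions of Theorems~\ref{expansion-thm} and~\ref{mixing-thm} also hold for such complexes, with $h=(1-\lambda)/2$.
\end{rem}

\appendix
\section{Conductance and mixing on graphs}
For completeness we recall the standard proof of Lemma~\ref{graph-lemma}.

\begin{proof}[Proof of (a)]
Let $Mf=\lambda f$, where $f\ne0$ has mean zero. Changing sign if necessary, assume $\pi(f>0)\le1/2$. Put $g=\max\{f,0\}\neq0$, and scale $f$ so that $\E g(x)^2=1$. Then
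$$a:=\E g(x)g(x')\ge\E g(x)f(x')=\lambda\,\E g(x)f(x)=\lambda.$$
The sets $S_t=\{g^2>t\}$, $t\ge0$, have measure at most $1/2$. Hence
$$\phi=\phi\int_0^\infty\pi(S_t)\,dt\le\int_0^\infty\partial(S_t)\,dt=\frac12\,\E\big|g(x)^2-g(x')^2\big|\le\frac12\sqrt{(2-2a)(2+2a)},$$
where the last step is Cauchy--Schwarz applied to $g(x)-g(x')$ and $g(x)+g(x')$. It follows that $\lambda\le a\le\sqrt{1-\phi^2}\le1-\phi^2/2$.
\end{proof}

\begin{proof}[Proof of (b)]
The function $f_t=\pi_t/\pi-1$ has mean zero, and $f_t=M^tf_0$ by reversibility. Also $\E f_0(x)^2=\sum_u\pi_0(u)^2/\pi(u)-1\le1/\pi_{\min}$. Therefore
\[
\norm{\pi_t-\pi}_2^2\le\pi_{\max}\,\E f_t(x)^2\le\pi_{\max}\,\mu^{2t}\,\E f_0(x)^2\le\frac{\pi_{\max}}{\pi_{\min}}\,\mu^{2t}.\qedhere
\]
\end{proof}

\end{document}
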